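\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{prb}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\M}{\mathcal{M}}

\newlist{steps}{enumerate}{1}
\setlist[steps]{label=Step \arabic*.,leftmargin=18mm}

\begin{document}

\title[Recognizing primitivity-blocking words]{Recognizing primitivity-blocking words in polynomial time, and a converse to the cut vertex lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the subwords of cyclically reduced primitive elements in a free group of any rank $r\ge 3$, and deduce that primitivity-blocking words can be recognized in time polynomial in both the length and the rank.
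This solves a problem of Koch-Hyde, O'Connor, Olive, and Shpilrain.
We also determine the limiting subword frequencies in every nontrivial automorphic orbit: they do not depend on the orbit, and Whitehead's cut vertex condition, imposed in every basis, is the only restriction on them.
\end{abstract}

\maketitle

\section{Introduction}

Denote by $F_r$ the free group on $x_1,\dots,x_r$.
An element of $F_r$ is {\it primitive} if it belongs to some basis.
An element or a subgroup is {\it separable} if it lies in a proper free factor.

A reduced word $v$ is {\it $w$-orbit-blocking} if no cyclically reduced automorphic image of $w$ contains $v$.
When $w$ is primitive, such a word is called {\it primitivity-blocking}.
Words of this kind were used by Minsky \cite{Minsky} to construct primitive-stable representations.
Koch-Hyde, O'Connor, Olive, and Shpilrain \cite{KOOS} multiplied them together to obtain $w$-orbit-blocking words for every $w$.
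They also gave an algorithm that recognizes primitivity-blocking words in $F_2$, and asked for one in higher rank \cite[Problem 5.1]{KOOS}; see also the survey \cite{Survey}.
Their algorithm relies on an explicit description of the bases of $F_2$.
In higher rank, Whitehead's cut vertex lemma gives a sufficient condition for blocking, but examples in \cite{KOOS} show that it is not necessary.

In Section \ref{structure}, we give a necessary and sufficient condition for all $r\ge3$ (Theorem \ref{criterion}).
A word $v$ of length $n\ge2$ occurs in a cyclically reduced primitive word if and only if it has nonempty proper prefixes $p$ and $q$ such that $\langle p,vq^{-1}\rangle$ is separable.
In that case the primitive word can be chosen of length at most $5n$.
The closest earlier result that we know of concerns two letters: de Luca and De Luca \cite{deLuca} characterized finite Sturmian words by their shortest period.

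In Section \ref{detect}, we deduce that primitivity-blocking words can be recognized in time $O(n^4r^3)$, with the rank as part of the input (Theorem \ref{algorithm}).
The same algorithm recognizes $w$-orbit-blocking words for every separable $w\ne1$.

In Section \ref{frequencies}, we ask how often words can occur in an arbitrary orbit.
Limits of subword frequencies are called currents, and those coming from primitive elements form a set $\M$ introduced by Martin \cite{Martin}.
Kapovich and Lustig \cite{KL} proved that for $r\ge3$, up to scaling, the closure of the orbit of any nonzero current contains $\M$.
We show that the orbit of every $w\neq1$ accumulates exactly on $\M$, and that a current lies in $\M$ if and only if its Whitehead graph in every basis is disconnected or has a cut vertex (Theorem \ref{limit}).
Thus the cut vertex lemma, which has no converse for words, has one for currents.

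\section{Background}\label{back}

From now on $r\ge3$.
A {\it letter} is a generator or its inverse.
The {\it Whitehead graph} $\Wh(u)$ of a cyclically reduced word $u$ has the letters as vertices, and an edge joining $a^{-1}$ to $b$ for each pair $ab$ of cyclically consecutive letters of $u$.
Call a graph {\it biconnected} if it is connected and has no cut vertex.
The following facts hold in any rank at least 2; see \cite{Wh}, \cite{StallingsW}, and \cite[Proposition I.5.4]{LS}.
Part (a) is the cut vertex lemma.

\begin{thm}\label{whitehead}
{\bf (a)} If $u$ is cyclically reduced and primitive, then $\Wh(u)$ is not biconnected.

\noindent {\bf (b)} Let $u\ne1$ have minimum length in its automorphic orbit.
If $u$ is separable, then it omits a generator.
Otherwise $\Wh(u)$ is biconnected.
\end{thm}

All graphs below are finite, and $\bar e$ denotes the reverse of an edge or path $e$.
A {\it direction} at a vertex is an oriented edge starting there.
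A path containing consecutive edges $ee'$ takes the {\it turn} $\{\bar e,e'\}$.
A {\it leaf} is a vertex of degree one, and the {\it core} of a graph is what remains after repeatedly deleting leaves.
We will use three standard properties of a connected graph $G$ without leaves.

\begin{enumerate}[label=(G\arabic*)]
\item A closed path crossing some edge exactly once is primitive in $\pi_1G$.
\item The fundamental group of a proper connected subgraph is a proper free factor of $\pi_1G$.
\item If $\pi_1G$ has rank at least 2, then for any oriented edges $e,e'$ some reduced path starts with $e$ and ends with $e'$.
\end{enumerate}

A connected graph with edges labelled by letters is {\it marked} if reading labels gives an isomorphism from its fundamental group to $F_r$.
A {\it fold} \cite{StallingsF} identifies two directions with the same origin and the same label, and a graph is {\it folded} if no fold is possible.
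In a marked graph, two such edges have different terminal vertices, and folding them gives a marked graph again.
The only folded marked graph is the rose $R$ with petals $x_1,\dots,x_r$.
Hence any marked graph $G$ has a {\it fold sequence}
$$G=G_N\to G_{N-1}\to\dots\to G_0=R.$$

\section{On the structure of subwords of primitive words}\label{structure}

We start with an obstruction to primitivity.
Its proof extends that of \cite[Theorem 4.3]{KOOS}, which in turn draws on Ascari \cite{Ascari}.

\begin{lem}\label{conjugate}
Let $u$ be a nonempty reduced word in $H=\langle x_2,\dots,x_r\rangle$.
If a cyclically reduced primitive word contains $x_1ux_1^{-1}$, then $u$ is separable in $H$.
\end{lem}

\begin{proof}
Suppose that $u$ is not separable in $H$.
An automorphism of $H$, extended by fixing $x_1$, causes no cancellation of letters $x_1^{\pm1}$ in a cyclic word.
We may therefore assume that $u$ has minimum length in its $\Aut(H)$-orbit, so that its Whitehead graph in $H$ is biconnected.

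Let $w$ be a shortest cyclically reduced primitive word containing $x_1ux_1^{-1}$.
This subword contributes to $\Wh(w)$ a copy of $\Wh(u)$ with one edge subdivided by the vertex $x_1^{-1}$.
That is a biconnected graph on all the vertices except $x_1$.
By the cut vertex lemma, $x_1$ has exactly one neighbor, say $y^{-1}$.
So in the cyclic word $w$, each $x_1$ is preceded by $y$ and each $x_1^{-1}$ is followed by $y^{-1}$.
Here $y\ne x_1$, because $w$ is not a power of $x_1$.

The automorphism $x_1\mapsto y^{-1}x_1$ deletes these occurrences of $y^{\pm1}$ and causes no other cancellation.
None of them lies in the subword $x_1ux_1^{-1}$, which contradicts the choice of $w$.
\end{proof}

\begin{thm}\label{criterion}
Let $v\in F_r$ be a reduced word of length $n\ge2$, and let $v_i$ be its prefix of length $i$.
The following are equivalent.
\begin{enumerate}[label={\bf(\alph*)}]
\item The word $v$ is not primitivity-blocking.
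\item The subgroup $\langle v_i,\,vv_j^{-1}\rangle$ is separable for some $0<i,j<n$.
\item Some cyclically reduced primitive word of length at most $5n$ contains $v$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (c) implies (a).
In both remaining implications we follow a path $\alpha$ with label $v$ along a fold sequence.
We write $\alpha(0),\dots,\alpha(n)$ for its vertices and $\Delta_k$ for its image in $G_k$.
A vertex is {\it inner} if it equals $\alpha(i)$ for some $0<i<n$.
Since $v$ is reduced, an inner vertex has two directions with different labels.

\medskip
\noindent {\bf (b) implies (c).}
If $v$ omits a generator $x$, take the word $vx$.
Assume then that all generators occur in $v$.

Let $A$ be a proper free factor containing $K=\langle v_i,vv_j^{-1}\rangle$.
In a segment labelled by $v$, identify vertex $0$ with vertex $i$ and vertex $n$ with vertex $j$, and fold.
The result has no leaves, so it is the Stallings graph of $K$.
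It maps to the Stallings graph of $A$, which we enlarge to a marked graph $G_N$ by attaching loops for a basis of a complementary factor.
This gives a path $\alpha$ in $G_N$ all of whose vertices are inner.

The rank of $\Delta_N$ is less than $r$, while $\Delta_0=R$.
A fold of $G_k$ either leaves $\Delta_k$ unchanged, or folds it without changing its rank, or identifies two of its vertices.
Hence some $\Delta_k$ has rank $r-1$ and becomes marked when two vertices $y_1,y_2$ are identified.
Fold this $\Delta_k$ completely to get a graph $C$.
It has rank $r-1\ge2$, no leaves, and at most $n$ edges.
If $H=\pi_1(C,y_1)$ and $t$ is the label of a path from $y_1$ to $y_2$, then $F_r=H*\langle t\rangle$.
Every path in $C$ from $y_1$ to $y_2$ has its label in $Ht$, and all elements of $Ht$ are primitive.

Choose directions $d_1$ at $y_1$ and $d_2$ at $y_2$ with different labels.
By (G3), $\alpha$ extends to a reduced path starting with $d_1$ and ending with $\bar d_2$.
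A shortest extension on either side repeats no oriented edge, so the whole path has length at most $5n$.
Its label is cyclically reduced and primitive.

\medskip
\noindent {\bf (a) implies (b).}
Let $w$ be a cyclically reduced primitive word containing $v$.
Let $G_N$ be the wedge of circles labelled by a basis that includes $w$.
Denote the circle labelled $w$ by $\omega$, and its subpath labelled $v$ by $\alpha$.
In every $G_k$ the closed path $\omega$ is cyclically reduced, so it lies in the core.

The {\it end directions} of $\alpha$ are the first edges of $\alpha$ and of $\bar\alpha$.
Call an end direction {\it free} if it belongs to no turn taken by $\alpha$.
An end direction that is not free starts at an inner vertex.
In $G_N$ both are free.
Let $k$ be the least index for which at least one is free in $G_k$.

\medskip
\noindent\textbf{Case 1.} Some endpoint $z$ of $\alpha$ is not inner in $G_k$.

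Then $k>0$.
Let $e_1,e_2$ be the edges with a common origin that are folded in $G_k\to G_{k-1}$.
By the choice of $k$, the fold identifies any end direction at $z$ with a direction of $\Delta_k$ at an inner vertex.
These two directions have different origins, so they are $\bar e_1$ and $\bar e_2$.
It follows that $z$ is a leaf of $\Delta_k$, and that both $e_1$ and $e_2$ lie in $\Delta_k$.

Having a leaf, $\Delta_k$ is a proper subgraph of the core of $G_k$, so its rank is less than $r$.
The graph $\Delta_{k-1}$ has one vertex and one edge fewer, hence the same rank.
In $G_{k-1}$ we have $\alpha(0)=\alpha(i)$ and $\alpha(n)=\alpha(j)$ for some $0<i,j<n$.
Thus $v_i$ and $vv_j^{-1}$ lie in the proper free factor $\pi_1(\Delta_{k-1},\alpha(0))$.

\medskip
\noindent\textbf{Case 2.} Both endpoints of $\alpha$ are inner in $G_k$.

If $\Delta_k$ has rank less than $r$, we finish as in Case 1.
Otherwise $\Delta_k$ is the core of $G_k$, so it is marked and contains $\omega$.
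Replacing $v$ by $v^{-1}$ only conjugates and reindexes the subgroups in (b), so we may assume that the first edge of $\alpha$ is free.

Detach this edge from its origin and give it a new origin $y_1$.
The old origin is $y_2=\alpha(i)$ for some $0<i<n$.
No turn of $\alpha$ has been broken, so $\alpha$ is still a path, and it covers the new graph.
This graph is therefore connected and has rank $r-1$.
Fold it completely to get a graph $C$, and let $H=\pi_1(C,y_1)$.
Then
$$F_r=H*\langle v_i\rangle .$$
In particular, $y_1\ne y_2$ in $C$.
The graph $G$ obtained from $C$ by identifying $y_1$ with $y_2$ is marked.
It is a quotient of $\Delta_k$, so $\omega$ is a closed path in $G$.

All vertices of $C$ except possibly $y_1$ are inner.
Hence $C$ consists of its core $C_0$ and a {\it tail}, that is, a possibly trivial segment leading from $y_1$ to $C_0$.
The vertex $z=\alpha(n)$ of $C$ is inner or equal to $y_1$, so there is a largest $j<n$ with $\alpha(j)=z$.
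Put $h=vv_j^{-1}\in H$.
It suffices to show that $h$ is separable in $H$, since then $\langle v_i,h\rangle$ is separable in $F_r$.
(If $j=0$, this subgroup equals $\langle v_i,vv_i^{-1}\rangle$, so it still has the form required in (b).)

Suppose first that $z\in C_0$.
The part of $\alpha$ between times $j$ and $n$ is a reduced closed path in $C_0$ that meets $z$ only at its ends.
If it uses two different directions at $z$, it crosses its first edge exactly once.
If it uses just one, it misses an edge of $C_0$ at $z$.
Since $H$ has rank at least 2, $h$ is separable in $H$ by (G1) or (G2).

Suppose now that $z\notin C_0$.
Then $\alpha$ runs down the tail, follows a nontrivial closed path $\sigma$ in $C_0$, and returns along at least one edge of the tail.
The path $\sigma$ represents the conjugacy class of $h$ in $H$.
If $y_2\in C_0$, let $e$ be the last edge of the tail; otherwise let $e$ be the edge of the tail that ends at $y_2$.
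Let $\beta$ be the part of the tail after $e$.
We claim that $\omega$, read cyclically, contains
\begin{equation}\label{uturn}
e\,\beta\,\sigma\,\bar\beta\,\bar e .
\end{equation}

If $y_2\in C_0$, then $\beta$ is trivial and $\alpha$ already contains this path.
If $y_2\notin C_0$, then $G$ consists of a circle $s$ with last edge $e$, joined to $C_0$ by the nontrivial segment $\beta$.
The paths $s$ and $\beta$ start with the same letter.
Indeed, otherwise folding the two ends of $s$ together as far as possible would produce a folded marked graph other than $R$.
After following $e\beta\sigma$ and re-entering the tail, $\omega$ must run through all of $\bar\beta$.
It cannot continue along $s$, because its label is cyclically reduced.
So it continues along $\bar e$, proving the claim.

The graph $G\setminus e$ is connected, has rank $r-1$, and contains $C_0$.
Collapse a maximal tree of it.
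In the resulting basis of $F_r$, the path \eqref{uturn} becomes a subword of the kind considered in Lemma \ref{conjugate}, with $e$ in the role of $x_1$.
Since $\omega$ is primitive, $\sigma$ is separable in $\pi_1C_0$, as required.
\end{proof}

\begin{rmk}
It was shown in \cite{KOOS} that $x_1^2x_2^2x_3^2$ and $x_1x_2x_3^2x_2x_1$ are not primitivity-blocking.
For the first word, $(i,j)=(1,5)$ gives the free factor $\langle x_1,x_2^2x_3x_2^{-2}\rangle$.
For the second, $(i,j)=(5,1)$ gives the free factor $\langle x_1x_2x_3^2x_2\rangle$.
\end{rmk}

\section{Detecting primitivity-blocking words in any rank}\label{detect}

We can now solve Problem 5.1 of \cite{KOOS}.

\begin{thm}\label{algorithm}
Given $r\ge3$ and a reduced word $v\in F_r$ of length $n$, one can decide in time $O(n^4r^3)$ whether $v$ is primitivity-blocking.
\end{thm}

\begin{proof}
Words of length at most 1 are not primitivity-blocking.
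For $n\ge2$, carry out the following for each pair $0<i,j<n$.

\begin{steps}
\item Compute $a=v_i$ and $b=vv_j^{-1}$.
Put $g=[a,b]$ if this commutator is nontrivial, and $g=a$ otherwise.
\item Find an element of minimum length in the automorphic orbit of $g$.
\item If that element omits a generator, stop and report that $v$ is not primitivity-blocking.
\end{steps}

If no pair causes a stop, report that $v$ is primitivity-blocking.

By Theorems \ref{whitehead} and \ref{criterion}, the answer is correct provided that every free factor $A$ containing $g$ contains $K=\langle a,b\rangle$.
If $a$ and $b$ commute, this holds because $a\ne1$ and free factors are closed under taking roots.
Otherwise $K$ is free on $a,b$, and $A\cap K$ is a free factor of $K$ containing $[a,b]$, so it equals $K$.

We have $|g|=O(n)$, so Step 2 takes time $O(n^2r^3)$ by the minimization algorithm of Roig, Ventura, and Weil \cite{RVW}.
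There are fewer than $n^2$ pairs.
\end{proof}

To pass to other orbits we need the following observation.

\begin{lem}\label{twist}
For every $w\ne1$ there are a generator $y$ and automorphisms $\varphi_k$ such that the cyclic word $\varphi_k(w)$ contains $y^k$ and has at most $|w|$ letters other than $y^{\pm1}$.
\end{lem}

\begin{proof}
Let $xz$ be two cyclically consecutive letters of the cyclic reduction of $w$.
As $r\ge3$, there is a generator $y$ different from $x^{\pm1}$ and $z^{\pm1}$.
The automorphism $x\mapsto xy^k$ inserts and cancels only letters $y^{\pm1}$, and it puts $y^k$ between the chosen $x$ and $z$.
\end{proof}

\begin{prp}\label{orbits}
Let $w\ne1$.
Every $w$-orbit-blocking word is primitivity-blocking, and the converse holds if $w$ is separable.
\end{prp}

\begin{proof}
Bounded cancellation \cite{Cooper} has the following consequence.
Fix $\psi\in\Aut(F_r)$ and a cyclically reduced $g\neq1$.
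If a cyclic word $u$ contains a sufficiently high power of $g$, then the cyclic word $\psi(u)$ contains the square of the cyclic reduction of $\psi(g)$.

Applying this to $u=\varphi_k(w)$ and $g=y$ from Lemma \ref{twist}, we see that every cyclically reduced primitive word occurs in the orbit of $w$.
If $w$ is separable, every element of its orbit has the form $\psi(g)$, where $g$ is cyclically reduced and omits $x_r$.
Now take the primitive word $u=g^kx_r$.
\end{proof}

Thus Theorem \ref{algorithm} applies to all separable $w\neq1$.
Our method does not settle the remaining case.

\begin{prb}
Can $w$-orbit-blocking words be recognized in polynomial time when $w$ is not separable?
\end{prb}

\section{Counting subwords in automorphic orbits}\label{frequencies}

For frequencies of subwords, we can treat all orbits at once.
We first recall the relevant facts about currents from \cite{Kapovich} and \cite{Martin}.

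A {\it current} $\mu$ assigns a weight $\mu(v)\ge0$ to each nonempty reduced word so that
$$\mu(v)=\mu(v^{-1})=\sum_a\mu(va)=\sum_a\mu(av),$$
where the sums run over reduced extensions by one letter.
Convergence of currents is pointwise, and $\|\mu\|=\sum_i\mu(x_i)$.
For $g\ne1$, the current $\eta_g$ counts the occurrences of $v$ and $v^{-1}$, per period, in the periodic word given by the cyclic reduction of $g$.
The group $\Aut(F_r)$ acts linearly and continuously on currents, with $\varphi\eta_g=\eta_{\varphi(g)}$.
The graph $\Wh(\mu)$ joins $a^{-1}$ to $b$ whenever $\mu(ab)>0$.

Equivalently, a current is an invariant measure on the set of lines, that is, pairs of distinct ends of $F_r$.
A {\it chart} is a connected graph $G$ without leaves, together with an isomorphism $\pi_1G\cong F_r$.
Lines are realized as bi-infinite reduced paths in any chart.
So $\mu$ gives weights to the reduced paths of $G$, and these satisfy the same equations as above.
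The {\it local Whitehead graph} at a vertex of $G$ has the directions as vertices and the turns of positive weight as edges.
For one-vertex charts we get the graphs $\Wh(\varphi\mu)$.
Finally, on any finite graph, every system of weights satisfying the above equations is a limit of nonnegative linear combinations of those given by cyclically reduced closed paths.
We refer to this fact as {\it density}.

\begin{dfn}
Let $\M$ be the closure of the set of currents $c\,\eta_p$, where $c\ge0$ and $p$ is primitive.
\end{dfn}

Our first lemma is a quantitative form of the cut vertex lemma.
It combines the last-fold argument of Heusener and Weidmann \cite{HW} with the count of junctions used in \cite{KOOS}.

\begin{lem}\label{cut}
For each $\varphi\in\Aut(F_r)$ there are a letter $x$ and a partition of the other letters into nonempty sets $A,B$ such that every current $\nu$ satisfies
$$\sum_{a\in A,\ b\in B}(\varphi\nu)(a^{-1}b)\le\|\nu\|.$$
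\end{lem}

\begin{proof}
Inner automorphisms act trivially, so we may assume that the words $\varphi(x_i)^{\pm1}$ do not all start with the same letter.
If they all have length one, any partition works.
Otherwise take a fold sequence for the wedge of circles labelled by the $\varphi(x_i)$.
Throughout the sequence, each vertex has directions with two different labels.
The graph $G_1$ has two vertices, and exactly one letter $x$ labels a direction at both.
Let $A$ and $B$ be the sets of the other labels at the two vertices.

The words $\varphi(x_i)^{\pm1}$ can be read in $G_1$, so they contain no $(a^{-1}b)^{\pm1}$ with $a\in A$, $b\in B$.
If $g$ is cyclically reduced, the cyclic word $\varphi(g)$ is a concatenation of at most $|g|$ subwords of these words.
This proves the inequality for $\nu=\eta_g$, and density gives the general case.
\end{proof}

Call a family of elements {\it split} if there is a decomposition $F_r=A*B$, with $A,B\ne1$, such that each member is conjugate into $A$ or into $B$.
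The closed paths missing a given edge of a chart form a split family.

\begin{lem}\label{split}
If nontrivial elements $g_1,\dots,g_m$ form a split family and $c_i\ge0$, then $\sum c_i\eta_{g_i}\in\M$.
\end{lem}

\begin{proof}
Since $\M$ is invariant, we may assume that $A$ and $B$ are generated by complementary subsets of the basis, that $B$ has rank at least 2, and that each $g_i$ is cyclically reduced.
Let $a_k$ be a letter of $A$ followed by the powers $g_i^{\pm2\lfloor kc_i\rfloor}$ with $g_i\in A$.
Let $b_k$ be a letter of $B$ followed by the powers $g_i^{\pm\lfloor kc_i\rfloor}$ with $g_i\in B$.
Since $g_i$ and $g_i^{-1}$ start with different letters, the signs can be chosen so that nothing cancels.

As in \cite[Proposition 4.2]{KOOS}, put $p_k=b_k^{-1}a_kb_ky$, where $y$ is a generator of $B$ such that $b_k$ does not end with $y^{\pm1}$.
This word is cyclically reduced.
It is primitive, being the image of $a_ky$ under the automorphism that conjugates $A$ by $b_k$ and fixes $B$.
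Finally, $\frac1{2k}\eta_{p_k}\to\sum c_i\eta_{g_i}$.
\end{proof}

\begin{lem}\label{positive}
If $\mu\notin\M$, then in every chart all edges have positive weight and all local Whitehead graphs are connected.
\end{lem}

\begin{proof}
If an edge has weight zero, then $\mu\in\M$ by density and Lemma \ref{split}.
If a local Whitehead graph is disconnected, pull one component away from the rest by inserting a new edge at that vertex.
This gives a chart with an edge of weight zero.
\end{proof}

\begin{dfn}
A marked graph $G$ without leaves {\it carries} $\mu$ if every path of positive weight in $G$ has a reduced label.
\end{dfn}

In this situation, $\mu(v)$ is the sum of the weights of the paths labelled $v$.
An {\it arc} is a segment whose interior vertices have degree two.
All subpaths of an arc have the same weight, and for an arc of length $\ell$ this weight is at most $\|\mu\|/\ell$.
The {\it ends} of an arc are its directions at its two endpoints.

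\begin{lem}\label{long}
Suppose that $\mu\notin\M$ and that no $\Wh(\varphi\mu)$ is biconnected.
Then there are a folded, possibly disconnected, labelled graph $Z$, an integer $m\ge1$, and graphs $\Gamma_1,\Gamma_2,\dots$ carrying $\mu$, such that:
\begin{enumerate}
\item $\Gamma_k$ is obtained by attaching $m$ arcs to $Z$, and the lengths of these arcs tend to infinity with $k$;
\item no end of these arcs has the same origin and label as a direction of $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that in every chart some local Whitehead graph has a cut vertex.
Suppose that all of them are biconnected, and collapse an edge $e$ from $y$ to $z\ne y$.
Let $W_y,W_z$ be the local graphs at its endpoints.
The new local graph $W$ contains the connected graphs $W_y-e$ and $W_z-\bar e$.
In $W$, each former neighbor of $e$ is joined to $W_z-\bar e$, and each former neighbor of $\bar e$ is joined to $W_y-e$.
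If a vertex $d$ of $W_y-e$ is deleted, the other vertices of $W_y-e$ can still reach $W_z-\bar e$, because $W_y-d$ is connected.
By symmetry, $W$ is biconnected.
Collapsing a maximal tree in this way gives a biconnected $\Wh(\varphi\mu)$, a contradiction.

Now let $G$ carry $\mu$, and let the direction $\bar e$ be a cut vertex of the local graph at $z$.
It separates the other directions at $z$ into nonempty sets $A$ and $B$.
Replace $z$ by two vertices, with the directions $A$ and $B$ respectively, and replace $e$ by two copies with a common origin, one ending at each new vertex.
The new graph is marked, has no leaves, and folds onto $G$.
Every line in the support of $\mu$ lifts to it, so it carries $\mu$.
Starting from $R$, we obtain arbitrarily large graphs carrying $\mu$.

Each of these graphs is a union of at most $3r-3$ arcs.
Passing to a subsequence, we get a sequence satisfying (1) for some labelled graph $Z$.
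Among all such sequences, choose one with the least $m\geq1$.
The weights of its $m$ arcs tend to zero.
By Lemma \ref{positive}, each vertex has directions with two different labels, so folding creates no leaves and preserves the property of carrying $\mu$.
We may thus assume that $Z$ is folded.

Treat the $2m$ ends one at a time.
Fold the arc onto $Z$ from the given end for as long as possible, stopping if only one edge of the arc is left.
This changes neither $Z$ nor the weight of the remaining arc.
Suppose that the length of the remaining arc is bounded along a subsequence.
After passing to a further subsequence, we can add this arc to $Z$.
If $m>1$, this contradicts the choice of $m$.
If $m=1$, we get a single graph with an edge of weight zero, contradicting Lemma \ref{positive}.
So the lengths still tend to infinity, and once all ends have been treated, (2) holds for large $k$.
\end{proof}

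We are ready to describe the limits of an arbitrary orbit.

\begin{thm}\label{limit}
Let $r\ge3$ and $1\ne w\in F_r$.
For a current $\mu$, the following are equivalent.
\begin{enumerate}[label={\bf(\alph*)}]
\item $\mu\in\M$.
\item $\mu=\lim c_k\eta_{\varphi_k(w)}$ for some automorphisms $\varphi_k$ and some numbers $c_k\to0$.
\item $\mu=\lim\varphi_k\nu_k$ for some automorphisms $\varphi_k$ and some currents $\nu_k$ with $\|\nu_k\|\to0$.
\item For every $\varphi\in\Aut(F_r)$, the graph $\Wh(\varphi\mu)$ is disconnected or has a cut vertex.
\end{enumerate}
\end{thm}

\begin{proof}
The currents satisfying (b) form a closed invariant cone.
By Lemma \ref{twist} it contains $\eta_y$ for a generator $y$, so (a) implies (b).
Clearly (b) implies (c).
Assume (c), and apply Lemma \ref{cut} to $\varphi\varphi_k$.
The same $x,A,B$ occur for infinitely many $k$, so no edge of $\Wh(\varphi\mu)$ joins $A$ to $B$.
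This gives (d).

Finally, assume (d) and suppose that $\mu\notin\M$.
Take $Z$ and $\Gamma_k$ from Lemma \ref{long}, and write $\mu_k(e)$ for the weight of an attached arc $e$ in $\Gamma_k$.
These weights are positive and tend to zero.
We will realize them, approximately, by disjoint simple curves on a surface.

Divide the ends of the arcs into {\it gates}: two ends are in the same gate if they have the same origin and label.
For large $k$ the graph $\Gamma_k$ is not $R$, so it is not folded.
Hence {\it some gate contains at least two ends}.
Passing to a subsequence, we may assume that the attaching vertices and the gates do not depend on $k$, and that the weights of all paths in $Z$ converge.
Since $\mu_k(e)\to0$, the limiting weights satisfy the equations of a current on $Z$.
Summing them over paths with the same label gives a current $\nu$ on $F_r$.

Consider a path that arrives along an arc, follows a reduced path in $Z$, and leaves along an arc.
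By Lemma \ref{long}(2), its label is reduced unless the path in $Z$ is trivial and the two ends are in the same gate.
Consequently, if a component $Y$ of $Z$ is a tree, lines in the support of $\mu$ enter and leave $Y$ through different gates.
So no gate has more than half of the total weight of the ends at such a $Y$.
These inequalities are linear with rational coefficients.
We can therefore choose, for each $k$, positive even integers $n_e$ satisfying the same inequalities, and $c_k>0$, such that $c_kn_e/\mu_k(e)\to1$ for every $e$.

\medskip
\noindent {\bf 1. The surface.}
If a component $Y$ of $Z$ is a tree, put $Y'=Y$ and let $\Sigma_Y$ be a disc.
Otherwise let $Y'$ be a maximal tree of $Y$ with one more edge, and let $\Sigma_Y$ be an annulus.
On the outer boundary of $\Sigma_Y$ choose disjoint intervals, one for each gate at $Y$.
Fix a homotopy equivalence $\Sigma_Y\to Y'$ sending each interval to the origin of its gate.
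For each arc, attach a band to the intervals of the two corresponding gates, so as to get a compact orientable surface $\Sigma$.
Up to homotopy, $\Gamma_k$ is obtained from $\Sigma$ by attaching loops to the inner circles of the annuli, with $\pi_1Y$ generated by the inner circle of $\Sigma_Y$ and its loops.

\medskip
\noindent {\bf 2. The curves.}
Draw $n_e$ parallel strands along the band of $e$.
We join their endpoints by disjoint chords in the surfaces $\Sigma_Y$.

In a disc, repeatedly join two points that are in different gates and are adjacent among the points not yet joined, taking one of them from a gate with the most such points.
The condition that no gate has more than half of the remaining points is preserved, so all points get joined.
In an annulus, list the points along the outer circle, starting outside the gate intervals.
Join the first to the last, the second to the next to last, and so on, by nested chords with the hole inside the innermost one.

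In both cases, no chord can be pushed into a gate interval while keeping its endpoints fixed.
So we obtain disjoint simple closed curves in $\Sigma$ whose images in $\Gamma_k$, after tightening inside $Z$, have nonempty cyclically reduced labels.
Their passages through $Z$ have length bounded independently of $k$, since only finitely many homotopy classes of chords join the gate intervals.
Let $\lambda_k$ be $c_k$ times the sum of the currents of these curves.

We claim that $\nu+\lambda_k\to\mu$.
Fix a word $v$ and consider the paths labelled $v$ in $\Gamma_k$.
Those inside $Z$ contribute $\nu(v)+o(1)$ to $\mu(v)$, and $o(1)$ to $\lambda_k(v)$.
Those inside the arcs contribute the same amount to both, up to a factor $1+o(1)$.
There are boundedly many others, and both of their weights tend to zero.
This proves the claim.

\medskip
\noindent {\bf 3. The splitting.}
The curves cut the bands into strips and cut the $\Sigma_Y$ into regions.
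Let $d(P)$ be the number of ends of strips attached to a region $P$.
A component $S$ of the cut surface has Euler characteristic
$$\chi(S)=\sum_{P\subset S}\Bigl(\chi(P)-\frac{d(P)}2\Bigr).$$
Since no chord can be pushed into a gate interval, every disc region has $d(P)\ge2$.
So no term in the sum is positive.

Take two consecutive band ends in one gate, and let $P$ be the region containing the piece of $\partial\Sigma$ between them.
Each of the two band ends contributes 1 to $d(P)$.
If $P$ were a disc with $d(P)=2$, it would be cut off by a single chord that can be pushed into the gate interval.
Hence the term of $P$ is negative, and the component $S\supset P$ has $\chi(S)<0$.

It follows that $S$ contains a properly embedded interval $I$ which does not cut off a disc from $S$, with both endpoints on the boundary circle of $\Sigma$ through the chosen piece.
It does not cut off a disc from $\Sigma$ either, because none of our curves is null-homotopic.
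Also, $I$ misses the curves and the inner circles.
Cutting along $I$ therefore expresses $F_r$ as a nontrivial free product or as an HNN extension over the trivial group.
Each curve and each $\pi_1Y$ is conjugate into a vertex group of this splitting.
So the curves, together with all closed paths in $Z$, form a split family.

By density and Lemma \ref{split}, $\nu+\lambda_k\in\M$.
Since $\M$ is closed, $\mu\in\M$, a contradiction.
\end{proof}

\begin{rmk}
By (d), membership in $\M$ depends only on the support of a current.
By (c), the orbit need not be fixed.
Suppose that Whitehead minimization shortens cyclically reduced words $u_k$ by factors tending to infinity.
Then every limit of $\eta_{u_k}/|u_k|$ is also a limit of the subword frequencies of primitive words.
\end{rmk}

\end{document}
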